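\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{nt}{Remark}

\newcommand{\oo}{\mathcal O}
\newcommand{\ff}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\da}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CH}{\widehat{CH}}
\newcommand{\hc}{\hat c}
\newcommand{\ar}{\mathrm{ar}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Arithmetic second Chern classes and central extensions of adelic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
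\maketitle

\begin{abstract}
We express the Gillet--Soul\'e second Chern class of a Hermitian vector bundle as a product of three canonical lifts of adelic transition matrices to a central extension. The formula holds with integer coefficients on normal arithmetic varieties of any dimension, and on normal varieties over any field. For surfaces it gives Osipov's formula for the second Chern number and its analog on an arithmetic surface, with the Archimedean fibres included.
\end{abstract}

\section{Introduction}

A.\,N.~Parshin showed in~\cite{Par} that the Chern classes of a vector bundle can be recovered from the matrices which compare its bases at different scheme points, once these matrices are assembled into higher adeles. His classes lie in the cohomology of sheaves of differential forms. The second Chern class was later obtained from $K_2$-adeles by R.\,Ya.~Budylin~\cite{Bu} on smooth surfaces, and by T.~Chinburg, G.~Pappas and M.\,J.~Taylor~\cite{CPT} on regular relative curves over a Dedekind ring. These constructions do not involve Archimedean places.

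D.\,V.~Osipov found in~\cite[Theorem~1]{Osi2} a formula without $K$-theory. For a vector bundle $E$ on a smooth projective surface $X$ over a perfect field, he lifted three transition matrices to a central extension of $GL_n(\da_X)$ by $\Z$ and proved that
\begin{equation}\label{old}
\widehat{\alpha_{02}}\,\widehat{\alpha_{21}}\,\widehat{\alpha_{10}}=c_2(E).
\end{equation}
In~\cite{Osi3} he studied these extensions on smooth projective surfaces over an arbitrary field and related them to the Riemann--Roch theorem. He also proposed in~\cite{Osi2} to carry~\eqref{old} over to arithmetic surfaces together with their fibres at infinity. To our knowledge, the results in this direction have so far been splittings and reciprocity laws~\cite{Osi1,Osi2,SW}, and an idelic description of the Arakelov pairing of divisors~\cite{CD}.

In this paper we prove the arithmetic version of~\eqref{old}, and we prove it for Chern classes in any dimension. Let $X$ be a normal arithmetic variety with smooth generic fibre. We construct a central extension of $GL_n(\da_X^{\ar})$ by an arithmetic Chow group of codimension two. For every Hermitian vector bundle $\bar E$ of rank $n$ we obtain
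$$
\widehat{\alpha_{02}}\,\widehat{\alpha_{21}}\,\widehat{\alpha_{10}}=\hc_2(\bar E)\quad\mbox{in }\CH{}^2(X),
$$
see Theorem~\ref{main}. The scheme $X$ may be singular, and no denominators are needed. Over an arbitrary field the same proof gives $c_2(E)\cap[X]$. On an arithmetic surface our extension maps to the extension by $\R_+^*$ defined in~\cite{Osi1} through Haar measures, and the product becomes $\exp\widehat{\deg}\,\hc_2(\bar E)$, see Theorem~\ref{surf}.

Splittings over subgroups cannot suffice for this, because $\hc_2(\bar E)$ depends on the metric and the transition matrices do not. The new ingredient is a lift at infinity, given by an explicit local formula in the Gram matrix of a rational basis. Only the second Chern class is treated; we do not construct higher cocycles for the higher classes.

Several ideas come from earlier work. Dimension theories are due to M.~Kapranov~\cite{K}, and the splittings at the finite places are modelled on~\cite{Osi2,Osi3}. We compare $E$ with $\det E$ as in P.~Deligne's line $IC_2$, and we use his computation of the second Bott--Chern form~\cite{Del}. The density in our lift is of Wess--Zumino--Witten type; compare~\cite{PT,MT}. For the relation between central extensions and $K_2$-cohomology see~\cite{BD}.

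The paper is organized as follows. In Section~\ref{s2} we construct the central extensions and their splittings. In Section~\ref{flags} we compute $\hc_2$ from a flag at the generic point. In Section~\ref{lift} we define the lift at infinity, and in Section~\ref{product} we prove the main theorem. Section~\ref{s4} is devoted to surfaces.

\section{Central extensions by arithmetic cycles}\label{s2}

\subsection{Arithmetic Chow groups}\label{chow}

Let $X$ be a normal integral scheme of dimension at least two, with function field $F$. We consider two cases.
\begin{itemize}
\item \emph{Arithmetic case:} $X$ is flat and quasi-projective over $\Z$, and $X_\Q$ is smooth.
\item \emph{Geometric case:} $X$ is separated and of finite type over a field $k$.
\end{itemize}
We write everything for the arithmetic case. In the geometric case one omits all metrics, forms, currents and components at infinity. The letter $Y$ denotes a prime divisor, and $x$ denotes a point of codimension two. ``Almost all'' means all but finitely many.

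Let $\D^p$ be the group of real $(p,p)$-currents on $X(\C)$ on which complex conjugation acts by $(-1)^p$, taken modulo $\mathrm{im}\,\partial+\mathrm{im}\,\bar\partial$. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. The group $\CH{}^p_D(X)$ is the quotient of $Z^p(X)\oplus\D^{p-1}$ by the elements $(\dv f,-\log|f|^2\delta_V)$, where $V$ is integral of codimension $p-1$ and $f\in k(V)^*$. Put $\omega(Z,g)=\delta_Z+dd^cg$. The Gillet--Soul\'e group $\CH{}^p(X)$ consists of the classes $\xi$ for which $\omega(\xi)$ is smooth. We write $1$ for the class of $X$, and
$$
\Gamma=\CH{}^2_D(X).
$$
In the geometric case $\Gamma=CH^2(X)$.

Hermitian metrics are smooth and invariant under conjugation. A Hermitian line bundle $\bar L$ acts on these groups by
$$
\hc_1(\bar L)(V,0)=(\dv s,-\log\|s\|^2\delta_V),\qquad \hc_1(\bar L)(0,g)=(0,c_1(\bar L)\wedge g),
$$
where $s$ is a non-zero rational section of $L|_V$. We use the following standard facts, see~\cite{GS1}, \cite[\S\,2]{GS3} and~\cite[\S\,2]{KM}. These operators are additive in $\bar L$, commute with each other, and satisfy $\omega(\hc_1(\bar L)\xi)=c_1(\bar L)\wedge\omega(\xi)$. There are direct images for projective morphisms, and the projection formula holds. There are inverse images for smooth projective morphisms, which commute with the operators and satisfy base change.

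\subsection{Adeles}

Let $R_Y$ be the completed local ring of $X$ at $Y$, let $K_Y$ be its fraction field, and fix a uniformizer $t_Y\in F$. For almost all $x\in Y$ the function $t_Y$ is an equation of $Y$ at $x$. The completion $A_x$ of $\oo_{X,x}$ is a normal domain, since $X$ is excellent. Put $K_x=F\cdot A_x$. For $x\in Y$ let $\oo_{x,Y}$ be the product of the completions of $A_x$ at the height one primes over $Y$, and let $K_{x,Y}=\oo_{x,Y}[t_Y^{-1}]$.

The ring $\da_X$ consists of the families $(f_{x,Y})\in\prod K_{x,Y}$ such that:
\begin{enumerate}
\item[(i)] $f_{x,Y}\in t_Y^{-r_Y}\oo_{x,Y}$ for some integers $r_Y$, almost all zero;
\item[(ii)] for each $Y$ and each integer $M$ we have $f_{x,Y}\in A_x[t_Y^{-1}]+t_Y^M\oo_{x,Y}$ for almost all $x\in Y$.
\end{enumerate}
For a surface this is the Parshin--Beilinson adelic ring. Its intersections with $\prod K_Y$, $\prod K_x$ and $\prod\oo_{x,Y}$ are denoted by $\da_{01}$, $\da_{02}$ and $\da_{12}$.

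Let $w$ run over the irreducible components of the schemes $Y_\R$, for all horizontal $Y$. Let $R_w$ be the completed local ring of $X_\R$ at $w$, with fraction field $K_w$ and residue field $\R(w)$. Let $\da_\infty$ be the restricted product of the $K_w$ with respect to the $R_w$. We put
$$
\da_X^{\ar}=\da_X\times\da_\infty,\qquad \OO=\da_{12}\times\prod_wR_w .
$$
The ring $\da_{01}$ is mapped to both factors of $\da_X^{\ar}$, by means of $K_Y\subset K_w$. For a surface these are the definitions of~\cite[\S\,3.4]{Osi1} and~\cite[\S\,4]{Osi2}.

A \emph{lattice} $\Lambda$ of rank $n$ is a family of $\oo_{x,Y}$-submodules $\Lambda_{x,Y}\subset K_{x,Y}^n$ and $R_w$-submodules $\Lambda_w\subset K_w^n$ which lie between $t_Y^{r_Y}$ and $t_Y^{-r_Y}$ times the standard submodules. Here again almost all $r_Y$ are zero. The group $GL_n(\da_X^{\ar})$ acts on lattices. We denote the standard lattice by $\OO^n$. A lattice is \emph{rational} if its components are generated by $R_Y$-lattices $\Lambda_Y\subset K_Y^n$.

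\subsection{Dimension theories}

Let $Q$ be a finite direct sum of modules of finite length over localizations of $A_x$ at height one primes. A finitely generated $A_x$-submodule $U\subset Q$ is called \emph{open} if it has the same localizations at height one primes as $Q$. The quotient of two nested open submodules has finite length. A \emph{dimension theory} is an integer-valued function $d$ on open submodules such that $d(U')=d(U)+\len(U'/U)$ for $U\subset U'$. Dimension theories form a $\Z$-torsor. Given an exact sequence $0\to Q'\to Q\to Q''\to0$, dimension theories $d'$ and $d''$ on the ends define one on $Q$:
\begin{equation}\label{dimext}
(d'\otimes d'')(U)=d'(U\cap Q')+d''(U/(U\cap Q')).
\end{equation}

For a lattice $\Lambda$ put $\Lambda(x)=K_x^n\cap\prod_{Y\ni x}\Lambda_{x,Y}$. Choose a non-zero $f\in\oo_{X,x}$ with $\ord_Yf\ge r_Y$ for all $Y\ni x$. Since $A_x$ is normal,
\begin{equation}\label{kernel}
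\Lambda(x)=\ker\Bigl(f^{-1}A_x^n\longrightarrow\bigoplus_{Y\ni x}f^{-1}\oo_{x,Y}^n/\Lambda_{x,Y}\Bigr).
\end{equation}
Thus $\Lambda(x)$ is finitely generated. Localizing~\eqref{kernel}, we see that it generates each $\Lambda_{x,Y}$. So for lattices $\Lambda\subset\Lambda'$ the submodule
$$
U_x=\Lambda'(x)/\Lambda(x)\ \subset\ Q_x=\bigoplus_{Y\ni x}\Lambda'_{x,Y}/\Lambda_{x,Y}
$$
is open. Let $\mu_x$ be the dimension theory on $Q_x$ with $\mu_x(U_x)=0$. We define $\Dim(\Lambda|\Lambda')$ as the set of families $(d_x)$ of dimension theories on the $Q_x$ such that $d_x=\mu_x$ for almost all $x$. This is a $Z^2(X)$-torsor with the distinguished element $\mu=(\mu_x)$. For three nested lattices the elements $\mu$ are multiplicative with respect to~\eqref{dimext}.

\begin{lemma}\label{action}
Every $g\in GL_n(\da_X^{\ar})$ maps $\Dim(\Lambda|\Lambda')$ onto $\Dim(g\Lambda|g\Lambda')$. If the finite component of $g$ lies in $GL_n(\da_{02})$, then $g\mu=\mu$.
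\end{lemma}
\begin{proof}
The second statement follows from $g_x\Lambda(x)=(g\Lambda)(x)$. For the first, choose a finite set $\Sigma$ of prime divisors outside which $\Lambda$, $\Lambda'$ are standard and $g$, $g^{-1}$ are integral. If $x$ lies on no member of $\Sigma$, then $Q_x=0$.

Fix $Y\in\Sigma$, and fix $M$ so large that the matrices divisible by $t_Y^M$ map $\Lambda'_{x,Y}$ into $(g\Lambda)_{x,Y}$ for all $x\in Y$. For almost all $x\in Y$ the following holds: $x$ lies on no other member of $\Sigma$, the function $t_Y$ is an equation of $Y$ at $x$, and $g_{x,Y}$ is congruent modulo $t_Y^M$ to a matrix $g'$ over $A_x[t_Y^{-1}]$. Then $\Lambda'(x)=A_x[t_Y^{-1}]^n\cap\Lambda'_{x,Y}$, and likewise for $g\Lambda'$. For $v\in\Lambda'(x)$ the vector $g'v$ therefore lies in $(g\Lambda')(x)$, and it is congruent to $gv$ modulo $(g\Lambda)_{x,Y}$. Hence $g$ maps $U_x$ into the corresponding submodule for the pair $(g\Lambda,g\Lambda')$. The same argument for $g^{-1}$ gives equality for almost all $x$.
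\end{proof}

\subsection{Determinants}

A module $Q$ of finite length over a discrete valuation ring with residue field $\kappa$ has a determinant line over $\kappa$, see~\cite{St}. We denote by $\det Q$ the set of its non-zero elements modulo $\pm1$. A composition series, together with generators of its quotients, defines an element of $\det Q$. Multiplying one generator by $f\in\kappa^*$ multiplies this element by $f$. Concatenation of series gives $\det Q=\det Q'\otimes\det Q''$ for a short exact sequence. For a $\kappa$-vector space one gets the usual determinant. For two lattices in a vector space we put $\det(\Lambda|\Lambda')=\det(\Lambda'/\Lambda'')\otimes\det(\Lambda/\Lambda'')^{-1}$, where $\Lambda''$ is any common sublattice.

Let $Q$ be an $R_Y$-module of finite length, and let $x\in Y$. An element $\ell\in\det Q$ defines a dimension theory $d_{\ell,x}$ on $Q\otimes_{R_Y}\oo_{x,Y}$ as follows. For $Q=k(Y)$ with generator $1$ we take the theory vanishing on $\hat\oo_{Y,x}$. For a composition series with generators we use~\eqref{dimext}. We have
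\begin{equation}\label{scale}
d_{f\ell,x}=d_{\ell,x}+\ord_xf,\qquad f\in k(Y)^*,
\end{equation}
and for $Q=0$ we take this as the definition. The result depends only on $\ell$. Indeed, any two composition series are joined by a chain of changes of a single term. Such a change takes place in a subquotient isomorphic to $k(Y)^2$. There the claim is that the index of $g\hat\oo_{Y,x}^2$ in $\hat\oo_{Y,x}^2$ equals $\ord_x\det g$ for $g\in GL_2(k(Y))$, see~\cite[Lemma~A.2.6]{Fu}.

Now let $\G$ be a coherent torsion sheaf on $X$. Let $\ell=(\ell_Y)$ with $\ell_Y\in\det(\G\otimes R_Y)$, and $\ell_Y=1$ for almost all $Y$. The map
$$
\phi_x:\G_x\otimes A_x\longrightarrow\bigoplus_{Y\ni x}\G_x\otimes\oo_{x,Y}
$$
has kernel of finite length and open image. The elements $\ell_Y$ give a dimension theory $d_{\ell,x}$ on its target. We put
$$
z(\G,\ell)=\sum_x\bigl(\len\ker\phi_x+d_{\ell,x}(\mathrm{im}\,\phi_x)\bigr)\,x .
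$$

\begin{lemma}\label{z}
The sum $z(\G,\ell)$ is finite and has the following properties.
\begin{enumerate}
\item It is additive in short exact sequences.
\item $z(\G,(f_Y\ell_Y))=z(\G,\ell)+\sum_Y\dv f_Y$.
\item $z(\oo_Y,1)=0$. If $\G$ is supported in codimension at least two, then $z(\G,1)$ is the cycle $[\G]=\sum_x\len(\G_x)\,x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements 2 and 3 follow from~\eqref{scale} and the definition. For statement 1, let $N',N,N''$ be the kernels, $U',U,U''$ the images, and $Q',Q,Q''$ the targets of the three maps $\phi_x$. Then $U''=U/(U\cap Q')$, and the snake lemma gives an exact sequence
$$
0\to N'\to N\to N''\to(U\cap Q')/U'\to0 .
$$
Together with~\eqref{dimext}, this is the required additivity. Finally, $\G$ has a finite filtration whose quotients are ideal sheaves on integral closed subschemes. So finiteness follows from statements 1--3.
\end{proof}

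For coherent subsheaves $\ff,\ff'\subset F^n$ of rank $n$ we define $z(\ff|\ff',\ell)$ as the difference of the cycles attached to $\ff'/\ff''$ and $\ff/\ff''$. Here $\ff''$ is a common subsheaf of rank $n$, and by additivity its choice does not matter.

A rational lattice $\Lambda$ defines a coherent subsheaf $\ff\subset F^n$, whose local sections are the vectors lying in the relevant $\Lambda_Y$. By~\eqref{kernel} and the flatness of $A_x$ we have $\Lambda(x)=\ff_x\otimes A_x$. Let $\Lambda\subset\Lambda'$ be rational lattices, and let $\ell_Y\in\det(\Lambda_Y|\Lambda'_Y)$. For the sheaf $\ff'/\ff$ the map $\phi_x$ is injective with image $U_x$. Hence $d_\ell=(d_{\ell,x})$ belongs to $\Dim(\Lambda|\Lambda')$, and
\begin{equation}\label{muz}
\mu-d_\ell=-z(\ff|\ff',\ell).
\end{equation}

\subsection{Central extensions and canonical splittings}\label{ext}

We extend $\Dim(\Lambda|\Lambda')$, $\mu$, $d_\ell$ and formula~\eqref{muz} to pairs which are not nested, by passing to a common sublattice. Let $\Vol(\Lambda|\Lambda')$ be the $\D^1$-torsor obtained from the torsors $\det(\Lambda_w|\Lambda'_w)$ by means of the homomorphism
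$$
\bigoplus_w\R(w)^*\longrightarrow\D^1,\qquad(f_w)\longmapsto-\sum_w\log|f_w|^2\delta_w .
$$
Let $\T(\Lambda|\Lambda')$ be the $\Gamma$-torsor obtained from $\Dim\times\Vol$ by means of $Z^2(X)\oplus\D^1\to\Gamma$. These torsors have associative products $\T(\Lambda|\Lambda')\otimes\T(\Lambda'|\Lambda'')\to\T(\Lambda|\Lambda'')$. By Lemma~\ref{action} the group $GL_n(\da_X^{\ar})$ acts on them, compatibly with the products. So the pairs $(g,\xi)$ with $\xi\in\T(\OO^n|g\OO^n)$ form a group under
$$
(g,\xi)(g',\xi')=(gg',\,\xi\otimes g\xi').
$$
It is a central extension $\widetilde{GL_n}$ of $GL_n(\da_X^{\ar})$ by $\Gamma$. Using instead the torsors
\begin{equation}\label{hat}
\T(\OO^n|g\OO^n)\otimes\T(\OO|(\det g)\OO)^{-1},
\end{equation}
we obtain the central extension
$$
0\longrightarrow\Gamma\longrightarrow\widehat{GL_n}\longrightarrow GL_n(\da_X^{\ar})\longrightarrow1 .
$$
It is the Baer difference of $\widetilde{GL_n}$ and $\det^*\widetilde{GL_1}$. The symbols $\mu$, $d_\ell$, and the symbols $v_\ell$, $\nu$ introduced below, will also denote the corresponding differences in~\eqref{hat}.

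\begin{prop}\label{split}
The extensions $\widetilde{GL_n}$ and $\widehat{GL_n}$ split canonically over $GL_n(\OO)$, over $GL_n(\da_{02})\times\{1\}$ and over $GL_n(\da_{01})$.
\end{prop}
\begin{proof}
It is enough to treat $\widetilde{GL_n}$. The first subgroup fixes $\OO^n$, so we can take $g\mapsto(g,0)$. For the second we take $g\mapsto(g,\mu)$. This is a homomorphism by Lemma~\ref{action} and the multiplicativity of $\mu$.

For rational lattices, a family $\ell=(\ell_Y)$ gives $d_\ell\in\Dim(\Lambda|\Lambda')$. By extension of scalars it also gives an element $v_\ell\in\Vol(\Lambda|\Lambda')$. Multiplying $\ell_Y$ by $f$ adds $(\dv f,-\log|f|^2\delta_Y)$ to the pair $(d_\ell,v_\ell)$. Therefore the image $\nu\in\T(\Lambda|\Lambda')$ of this pair does not depend on $\ell$. The elements $\nu$ are multiplicative. They are preserved by $GL_n(\da_{01})$, which carries composition series with generators to composition series with generators. Thus $g\mapsto(g,\nu)$ is the third splitting.
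\end{proof}

\section{Second Chern class}

\subsection{Flags at the generic point}\label{flags}

Let $\bar E$ be a Hermitian vector bundle of rank $n$. Suppose first that it has a full flag of subbundles $E_\bullet$. Give $L_i=E_i/E_{i-1}$ the induced metric. In a local orthonormal frame $u_1,\dots,u_n$ adapted to the flag write $\bar\partial u_j=\sum_{i\le j}u_ib_{ij}$. The form
$$
\beta=\frac{\sqrt{-1}}{2\pi}\sum_{i<j}\bar b_{ij}\wedge b_{ij}
$$
does not depend on the frame. By~\cite[10.1]{Del} or~\cite[Corollary~1]{Ta}, applied to each inclusion $E_{j-1}\subset E_j$, the form $-\beta$ is the second Bott--Chern form of the flag. In particular,
$$
c_2(\bar E)=\sum_{i<j}c_1(\bar L_i)\wedge c_1(\bar L_j)+dd^c\beta .
$$
We define an operator on arithmetic Chow groups by
$$
\Phi(\xi)=\sum_{i<j}\hc_1(\bar L_j)\hc_1(\bar L_i)\xi+(0,\beta\wedge\omega(\xi)).
$$
By Section~\ref{chow} it satisfies the projection formula, and it commutes with smooth inverse images and with the operators $\hc_1$. Moreover,
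\begin{equation}\label{Phi}
\Phi(0,g)=(0,c_2(\bar E)\wedge g),\qquad\omega(\Phi(1))=c_2(\bar E).
\end{equation}

For an arbitrary $\bar E$, let $q:Fl\to X$ be the bundle of full flags, and let $\Phi_{Fl}$ be the operator of the tautological flag. The map $q^*$ is injective. Indeed, $q$ is a tower of projective bundles, and for such a bundle $p$ of relative dimension $r$ one has $p_*(\hc_1(\overline{\oo(1)})^rp^*\xi)=\xi$. So the equation
\begin{equation}\label{c2}
q^*\hc_2(\bar E)=\Phi_{Fl}(1)
\end{equation}
has at most one solution. The Gillet--Soul\'e class satisfies this equation, by functoriality and the Whitney formula; see~\cite[\S\,4]{GS2} for regular $X$ and~\cite[\S\,2.4]{GS3} for singular $X$. In the geometric case the solution is $c_2(E)\cap[X]$, see~\cite[Theorem~3.2]{Fu}. We use~\eqref{c2} as the definition with integer coefficients; existence is part of the next proposition. Where~\cite{GS2,GS3} work with rational coefficients, their class is the image of this one.

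Every full flag in the $F$-vector space $E\otimes F$ extends to a flag of subbundles on some \emph{model}. By this we mean a projective birational morphism $\pi:X'\to X$ such that $X'$ satisfies the assumptions of Section~\ref{chow}. To obtain one, take the closure of the corresponding rational section of $Fl$, resolve its generic fibre in the arithmetic case, and normalize.

\begin{prop}\label{generic}
For any full flag in $E\otimes F$ and any model $\pi:X'\to X$ on which it extends, the class $\pi_*\Phi(1)$ lies in $\CH{}^2(X)$ and satisfies~\eqref{c2}.
\end{prop}
\begin{proof}
The class lies in $\CH{}^2(X)$ by~\eqref{Phi}. It does not depend on the model, by the projection formula, since any two models are dominated by a third.

We show that it does not depend on the flag. Any two flags are joined by a chain in which neighbours differ in one term. So take two flags which differ only in $E_a$, and a model $X'$ on which both extend. Put $B=E_{a+1}/E_{a-1}$, with the induced metric. We have $\bar L_a\otimes\bar L_{a+1}=\det\bar B$ for both flags. The two adapted frames differ by a unitary block of size two. Hence the sum of the terms of $\beta$ with $(i,j)\ne(a,a+1)$ is the same for both flags, and the remaining term is the form $\beta$ of the induced flag in $B$. It is therefore enough to prove that, for a line subbundle $L\subset B$, the class $\Phi_L(1)$ of the flag $L\subset B$ does not depend on $L$.

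Let $p:P\to X'$ be the bundle of lines in $B$. Let $0\to S\to p^*B\to S'\to0$ be the tautological sequence, and let $\Phi_P$ be its operator. The subbundle $L$ defines a section $P_L\subset P$, which is the zero divisor of the map $\sigma:p^*L\to S'$. Thus
\begin{equation}\label{section}
\hc_1(\bar S')1=\hc_1(p^*\bar L)1+(P_L,-\log\|\sigma\|^2).
\end{equation}
We have $\Phi_L(1)=p_*\Phi_P(P_L,0)$. Apply $p_*\Phi_P$ to~\eqref{section}. By~\eqref{Phi} the logarithm contributes $c_2(\bar B)\wedge p_*\log\|\sigma\|^2$, which is zero because $p_*$ lowers the bidegree by $(1,1)$. We obtain
$$
\Phi_L(1)=p_*\Phi_P(\hc_1(\bar S')1)-\hc_1(\bar L)\,p_*\Phi_P(1).
$$
The first term does not involve $L$, so it remains to check that $p_*\Phi_P(1)=0$. Apply $p_*\hc_1(\bar S)$ to~\eqref{section}. The bundle $S$ has degree $-1$ on the fibres and restricts to $\bar L$ on $P_L$. So the terms $-\hc_1(\bar L)1$ and $\hc_1(\bar L)1$ cancel, and
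$$
p_*\Phi_P(1)=\bigl(0,\ p_*(\beta-\log\|\sigma\|^2c_1(\bar S))\bigr).
$$
On a fibre choose the coordinate $\zeta$ given by an orthonormal basis, with $L$ at $\zeta=\infty$. Put $\varpi=dd^c\log(1+|\zeta|^2)$. Then $\beta=\varpi$, $c_1(\bar S)=-\varpi$ and $\|\sigma\|^2=(1+|\zeta|^2)^{-1}$. The integral over the fibre is
$$
\int_0^\infty\frac{1-\log(1+r)}{(1+r)^2}\,dr=0 .
$$

Thus $c(\bar E)=\pi_*\Phi(1)$ depends only on $\bar E$. The scheme $Fl$ also satisfies the assumptions of Section~\ref{chow}, and base change to the model $Fl\times_XX'$ gives $q^*c(\bar E)=c(q^*\bar E)$. We may compute $c(q^*\bar E)$ from the tautological flag, which gives $\Phi_{Fl}(1)$.
\end{proof}

\subsection{The lift at infinity}\label{lift}

Fix a basis $e_0=(s_1,\dots,s_n)$ of $E\otimes F$. It identifies $E$ with a subsheaf of $F^n$, and so with a rational lattice with components $E_Y\subset K_Y^n$. It also defines the flag $F^1\subset\dots\subset F^n$. We define integers $m_i=m_i(Y)$ by
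$$
(E_Y\cap K_Y^i)/(E_Y\cap K_Y^{i-1})=t_Y^{-m_i}R_Y,\qquad m=m_1+\dots+m_n .
$$
They vanish for almost all $Y$. The lattice of $\det E\subset F$ at $Y$ is $t_Y^{-m}R_Y$.

Define elements $\tau_a\in\det(R_Y|t_Y^{-a}R_Y)$, $a\in\Z$, as follows: $\tau_1$ is the class of $t_Y^{-1}$, and
\begin{equation}\label{tau}
\tau_{a+b}=\tau_b\otimes t_Y^{-b}\tau_a .
\end{equation}
The flag identifies $\det(R_Y^n|E_Y)$ with $\bigotimes_i\det(R_Y|t_Y^{-m_i}R_Y)$. We put
\begin{equation}\label{ell}
\ell_Y=\tau_{m_1}\otimes\dots\otimes\tau_{m_n}\otimes\tau_m^{-1}\ \in\ \det(R_Y^n|E_Y)\otimes\det(R_Y|\det E_Y)^{-1}.
\end{equation}

On the open subset of $X(\C)$ where $e_0$ is a basis, consider the Gram matrix $H=(\langle s_i,s_j\rangle)$. The scalar product is antilinear in the first argument. Write
$$
H=\bar N^{t}\diag(h_1,\dots,h_n)N,\qquad\theta=\bar\partial N\cdot N^{-1},
$$
where $N$ is upper triangular with units on the diagonal equal to $1$. On this open set we define the form
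\begin{equation}\label{W}
W(H)=\sum_{i<j}\Bigl(\log h_i\;dd^c\log h_j+\frac{\sqrt{-1}}{2\pi}\,\frac{h_i}{h_j}\;\bar\theta_{ij}\wedge\theta_{ij}\Bigr).
\end{equation}
For a horizontal $Y$ let $h_j^Y$ be the restriction of $h_j|t_Y|^{-2m_j}$ to a dense open subset of $Y(\C)$. We put
\begin{equation}\label{gH}
g_H=W(H)-\sum_Y\sum_{i<j}m_i(Y)\log h_j^Y\;\delta_Y .
\end{equation}

Let $\pi:X'\to X$ be a model on which the flag extends. Since $X$ is normal, $\pi$ is an isomorphism over all points of codimension one. We keep the uniformizers $t_Y$ on the strict transforms, and choose arbitrary ones on the contracted divisors. Each $s_i$ is a rational section of $L_i$ with divisor $\sum_{Y'}m_i(Y')Y'$. By the definition of the operators $\hc_1$, the class $\Phi(1)$ on $X'$ is represented by $(Z',g')$, where
\begin{align}
Z'&=\sum_{Y'}\sum_{i<j}m_i\dv\bigl(t_{Y'}^{-m_j}s_j|_{Y'}\bigr),\label{Zp}\\
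g'&=\beta-\sum_{i<j}\log\|s_i\|^2c_1(\bar L_j)-\sum_{Y'}\sum_{i<j}m_i\log\|t_{Y'}^{-m_j}s_j\|^2\,\delta_{Y'}.\label{gp}
\end{align}

\begin{prop}\label{infinity}
Formula~\eqref{gH} defines a current, and $g_H=\pi_*g'$. The element $v_H=v_\ell+g_H$ does not depend on the uniformizers $t_Y$.
\end{prop}
\begin{proof}
Gram--Schmidt orthogonalization gives $e_0=(\sigma_1,\dots,\sigma_n)N$, with orthogonal vectors $\sigma_i$ such that $\|\sigma_i\|^2=h_i$. Hence $h_i$ is the squared norm of $s_i$ in $\bar L_i$, and $dd^c\log h_j=-c_1(\bar L_j)$ on our open set. From $\bar\partial e_0=0$ we get $\bar\partial\sigma_j=-\sum_{i<j}\sigma_i\theta_{ij}$. Therefore $b_{ij}=-(h_i/h_j)^{1/2}\theta_{ij}$ for $i<j$.

So $W(H)$ is the restriction of the first two terms of~\eqref{gp}, which are locally integrable on $X'(\C)$. The map $\pi$ is proper and is an isomorphism outside a set of measure zero. Hence $W(H)$ is locally integrable on $X(\C)$ and is the direct image of these terms. On the strict transform of $Y$ we have $h_j^Y=\|t_Y^{-m_j}s_j\|^2$. Thus $h_j^Y$ is well defined, and the strict transforms give the sum in~\eqref{gH}. A contracted divisor gives zero, since test forms from $X(\C)$ restrict to zero on it for reasons of degree.

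Now replace $t_Y$ by $ut_Y$, with $u$ a unit at $Y$. By~\eqref{tau} the element $\tau_a$ is multiplied by $u^{-a(a+1)/2}$. So $\ell_Y$ is multiplied by $u^r$, where $r=\sum_{i<j}m_im_j$, and $v_\ell$ changes by $-r\log|u|^2\delta_Y$. The function $h_j^Y$ is multiplied by $|u|^{-2m_j}$, so $g_H$ changes by $r\log|u|^2\delta_Y$.
\end{proof}

\subsection{Product of the lifts}\label{product}

We first compute the finite part. With the elements~\eqref{ell}, put
$$
Z_X(E)=z(\oo_X|\det E,\tau_m)-z(\oo_X^n|E,\tau_{m_1}\otimes\dots\otimes\tau_{m_n}).
$$

\begin{lemma}\label{birational}
For any model $\pi:X'\to X$ we have $Z_X(E)=\pi_*Z_{X'}(\pi^*E)$.
\end{lemma}
\begin{proof}
Let $\G$ be a coherent torsion sheaf on $X'$, with a family $\ell'$ as in Lemma~\ref{z}. The components of $\ell'$ on strict transforms give a family $\ell$ for $\pi_*\G$. The sheaves $R^i\pi_*\G$ with $i>0$ are supported in codimension at least two. Put
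$$
\epsilon(\G)=z(\pi_*\G,\ell)+\sum_{i>0}(-1)^i[R^i\pi_*\G]-\pi_*z(\G,\ell').
$$
This cycle does not depend on $\ell'$. Indeed, $\pi_*\dv f=\dv f$ for a function on a strict transform, and $\pi_*\dv f=0$ for a function on a contracted divisor~\cite[Proposition~1.4, \S\,20.1]{Fu}. By Lemma~\ref{z} and the long exact sequence, $\epsilon$ is additive. It vanishes if $\G$ is supported in codimension at least two, since over each $\mathrm{Spec}\,\oo_{X,x}$ such a sheaf is supported at finitely many closed points. By d\'evissage,
\begin{equation}\label{eps}
\epsilon(\G)=\sum_{Y'}\len_{Y'}(\G)\,\epsilon(\oo_{Y'}).
\end{equation}

The lemma is local on $X$, so we may choose $f\in F^*$ with $f\oo_X^n\subset E\cap\oo_X^n$. We have $\pi_*\oo_{X'}=\oo_X$ and $R^i\pi_*\pi^*E=E\otimes R^i\pi_*\oo_{X'}$. For $i>0$ the latter sheaf has the same cycle as $R^i\pi_*\oo_{X'}^n$. Hence, for $\G=\pi^*E/f\oo_{X'}^n$, the long exact sequence shows that the first two terms of $\epsilon(\G)$ add up to $z(E/f\oo_X^n,\ell)$. The same holds with $\oo_X^n$ in place of $E$. Subtracting the two instances of~\eqref{eps}, we get
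$$
z(\oo_X^n|E,\ell)-\pi_*z(\oo_{X'}^n|\pi^*E,\ell')=\sum_{Y'}m(Y')\,\epsilon(\oo_{Y'}).
$$
The right hand side is the same for $E$ and for $\det E$, so it cancels in $Z_X(E)$.
\end{proof}

\begin{lemma}\label{filtered}
If the flag of $e_0$ extends on $X'$, then $Z_{X'}(\pi^*E)$ is the cycle~\eqref{Zp}.
\end{lemma}
\begin{proof}
We work on $X'$ and omit the elements $\tau$ from the notation. Put $D_i=\dv s_i$, so that $L_i=\oo(D_i)$ and $\det\pi^*E=\oo(D_1+\dots+D_n)$. By additivity, $z(\oo^n|\pi^*E)=\sum_iz(\oo|\oo(D_i))$.

Let $D$ and $D'$ be Cartier divisors, with multiplicities $a$ and $b$ along a variable prime divisor $Y'$. Let $f$ be a local equation of $D'$, and put $u=ft_{Y'}^{-b}$. Multiplication by $f$ takes the pair $(\oo(D'),\oo(D+D'))$ to the pair $(\oo,\oo(D))$, and it takes $t_{Y'}^{-b}\tau_a$ to $u^a\tau_a$. By~\eqref{tau} and Lemma~\ref{z},
$$
z(\oo|\oo(D+D'))-z(\oo|\oo(D'))-z(\oo|\oo(D))=\sum_{Y'}a\dv(u|_{Y'}).
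$$
Here $u$ is the rational section $t_{Y'}^{-b}$ of $\oo(D')$, written in the local basis $f^{-1}$. Take $D=D_1+\dots+D_{j-1}$ and $D'=D_j$, and sum over $j$.
\end{proof}

We now introduce the transition matrices. Besides $e_0$, choose bases $e_Y$, $e_x$ and $e_w$ of $E$ over the rings $R_Y$, $A_x$ and $R_w$. We regard bases as rows and write
$$
e_Y=e_0\alpha_Y,\qquad e_x=e_0\alpha_x,\qquad e_w=e_0\alpha_w .
$$
These are the matrices which~\cite{Osi2} attaches to the dual bundle, and dualization does not change $c_2$. Put
$$
\alpha_{01}=(\alpha_Y),\qquad\alpha_{02}=\bigl((\alpha_x),(\alpha_w)\bigr),\qquad\alpha_{21}=\alpha_{02}^{-1}\alpha_{01},\qquad\alpha_{10}=\alpha_{01}^{-1}.
$$
The matrices $\alpha_{01}$, $\alpha_{02}$ and their inverses satisfy condition~(i), since their orders of poles are bounded by those of the basis $e_0$ and of its dual. Condition~(ii) for $\alpha_{01}^{\pm1}$ follows from the density of $F$ in $K_Y$. For $\alpha_{02}^{\pm1}$ it follows from the normality of $A_x$, since almost all $x\in Y$ lie on no other divisor where $e_0$ fails to be a basis. The components of $\alpha_{21}$ compare two bases of the same module. Thus
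$$
\alpha_{10}\in GL_n(\da_{01}),\qquad\alpha_{21}\in GL_n(\OO),\qquad\alpha_{02}\in GL_n(\da_{02}\times\da_\infty).
$$
Let $\widehat{\alpha_{10}}$ and $\widehat{\alpha_{21}}$ be the lifts to $\widehat{GL_n}$ given by Proposition~\ref{split}. The lattice $\alpha_{02}\OO^n$ is the lattice of $E$, and we put
$$
\widehat{\alpha_{02}}=\bigl(\alpha_{02},(\mu,v_H)\bigr)\in\widehat{GL_n}.
$$
So the finite component of $\alpha_{02}$ is lifted by Proposition~\ref{split}, and the component at infinity by Proposition~\ref{infinity}.

\begin{Th}\label{main}
Let $X$ be as in Section~\ref{chow}, and let $\bar E$ be a Hermitian vector bundle of rank $n$ on $X$.
\begin{enumerate}
\item The product $\widehat{\alpha_{02}}\,\widehat{\alpha_{21}}\,\widehat{\alpha_{10}}$ lies in the central subgroup $\CH{}^2(X)\subset\Gamma$, and it is the same for all choices of the bases $e_0$, $e_Y$, $e_x$, $e_w$.
\item This product equals $\hc_2(\bar E)$. In the geometric case it equals $c_2(E)\cap[X]\in CH^2(X)$.
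\end{enumerate}
\end{Th}
\begin{proof}
We have $\widehat{\alpha_{02}}\,\widehat{\alpha_{21}}=(\alpha_{01},(\mu,v_H))$ and $\widehat{\alpha_{10}}=(\alpha_{01},\nu)^{-1}$. So the product is the difference $(\mu,v_H)-\nu\in\Gamma$. We represent $\nu$ by $(d_\ell,v_\ell)$, with $\ell$ from~\eqref{ell}. Applying~\eqref{muz} to $E$ and to $\det E$, we find
$$
\widehat{\alpha_{02}}\,\widehat{\alpha_{21}}\,\widehat{\alpha_{10}}=(\mu-d_\ell,\ v_H-v_\ell)=(Z_X(E),\,g_H).
$$
Choose a model on which the flag of $e_0$ extends. Lemmas~\ref{birational} and~\ref{filtered} give $Z_X(E)=\pi_*Z'$, and Proposition~\ref{infinity} gives $g_H=\pi_*g'$. Hence the product equals $\pi_*\Phi(1)$. Both statements now follow from Proposition~\ref{generic}.
\end{proof}

\begin{nt}
Replace $e_0$ by $e_0\gamma^{-1}$, where $\gamma\in GL_n(F)$. The first statement gives $\widehat{\gamma\alpha_{02}}=\hat\gamma\,\widehat{\alpha_{02}}$, where $\hat\gamma$ comes from the splitting over $GL_n(\da_{01})$ and the left hand side is formed with the new Gram matrix. This is the arithmetic counterpart of the agreement of two splittings over $GL_n(k(X))$ in~\cite[Proposition~4]{Osi2}.
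\end{nt}

\begin{nt}
If $X$ satisfies all our assumptions except normality, apply the theorem on the normalization and take the direct image. By base change and the projection formula, the resulting class satisfies~\eqref{c2} on $X$.
\end{nt}

\section{Case of surfaces}\label{s4}

Let $X$ be a normal surface, either proper over $k$ or projective and flat over $\Z$. There is a degree homomorphism from $\Gamma$ to $\Z$ in the first case and to $\R$ in the second:
$$
\deg\sum n_xx=\sum n_x[k(x):k],\qquad
\widehat{\deg}\Bigl(\sum n_xx,\,g\Bigr)=\sum n_x\log\#k(x)+\frac12\int_{X(\C)}g .
$$

We recall the extensions of~\cite{Osi1,Osi2}. For $g\OO^n\subset g'\OO^n$, the quotient of the corresponding adelic modules is a locally linearly compact $k$-vector space in the geometric case, and a locally compact group in the arithmetic case. The torsors of $k$-dimension theories, respectively of Haar measures, on these quotients give a first central extension by $\Z$, respectively by $\R_+^*$. The second extension is the semidirect product of the preimage of $SL_n$ with the group of matrices $\diag(a,1,\dots,1)$, which act by conjugation by their lifts. It is denoted by $\widehat{GL_n(\da_X)}$, respectively by $\widehat{GL_n(\da_X^{\ar})}_{\R_+^*}$. A splitting of the first extension induces a splitting of the second, trivial on these diagonal matrices.

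\begin{prop}\label{compare}
The push-out of $\widehat{GL_n}$ along $\deg$, respectively along $\exp\widehat{\deg}$, is canonically isomorphic to $\widehat{GL_n(\da_X)}$, respectively to $\widehat{GL_n(\da_X^{\ar})}_{\R_+^*}$. The splittings of Proposition~\ref{split} become those of~\cite[Propositions~4 and~5]{Osi2}.
\end{prop}
\begin{proof}
We treat the arithmetic case. In the geometric case one replaces logarithms of volumes by dimensions over $k$.

By conditions~(i) and~(ii), the adelic quotient of two nested lattices is $\prod'_xQ_x\times\bigoplus_wQ_w$. Here the product is restricted with respect to the compact open subgroups $U_x$, and $Q_w=\Lambda'_w/\Lambda_w$. A family $(d_x)$ defines the Haar measure on the first factor for which $\prod U'_x$ has volume $\prod\#k(x)^{d_x(U'_x)}$, whenever the $U'_x$ are open and almost all equal to $U_x$. An element $\ell_w\in\det Q_w$ defines a product of Lebesgue measures on copies of $\R(w)$, which is $\R$ or $\C$. Multiplying $\ell_w$ by $f$ multiplies this measure by
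$$
|f|^{-[\R(w):\R]}=\exp\Bigl(-\frac12\int\log|f|^2\delta_w\Bigr).
$$
So the push-out of $\T$ is the torsor of Haar measures, compatibly with products and with the group action. This identifies the first extensions.

The group $\widehat{GL_n}$ consists of the pairs in $\widetilde{GL_n}\times\widetilde{GL_1}$ lying over some $(g,\det g)$, modulo the diagonal copy of $\Gamma$. It contains the preimage of $SL_n$ as the pairs $(\tilde h,1)$. It contains the matrices $\diag(a,1,\dots,1)$ as the pairs $(\tilde a,\tilde a)$, and these act on the former by conjugation by $\tilde a$. This identifies the second extensions. Our splittings take the value $(\tilde a,\tilde a)$ on such diagonal matrices, as required.

The splitting over $GL_n(\OO)$ is tautological in both constructions. The splitting of~\cite{Osi2} over $GL_n(\da_{02})$ gives volume one to $\prod U_x$, so it is $\mu$. The splitting over $GL_n(\da_{01})$ gives covolume one to the discrete subgroup $\bigoplus_Y\Lambda'_Y/\Lambda_Y$. This measure and $\nu$ are both multiplicative along composition series. On a quotient $k(Y)$ their ratio is a constant $c_Y$ depending only on $Y$. So their ratio in general is $\prod_Yc_Y^{m(Y)}$, where $m(Y)$ is the relative length of the two lattices at $Y$. This length is the same for $g$ and for $\det g$, so the ratio cancels in~\eqref{hat}.
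\end{proof}

Under this isomorphism the lift at infinity $v_H$ becomes the relative Haar measure defined by the elements~\eqref{ell}, multiplied by
\begin{equation}\label{factor}
\exp\Bigl(\frac12\int_{X(\C)}W(H)-\frac12\sum_Y\sum_{P\in Y(\C)}\sum_{i<j}m_i(Y)\log h_j^Y(P)\Bigr).
\end{equation}
Combining Theorem~\ref{main} with Proposition~\ref{compare}, we obtain the following result.

\begin{Th}\label{surf}
\begin{enumerate}
\item Let $\bar E$ be a Hermitian vector bundle of rank $n$ on a normal projective arithmetic surface $X$. Lift $\alpha_{21}$, $\alpha_{10}$ and the finite component of $\alpha_{02}$ to $\widehat{GL_n(\da_X^{\ar})}_{\R_+^*}$ by the canonical splittings, and lift the component of $\alpha_{02}$ at infinity by~\eqref{factor}. Then, for all choices of bases,
$$
\widehat{\alpha_{02}}\,\widehat{\alpha_{21}}\,\widehat{\alpha_{10}}=\exp\bigl(\widehat{\deg}\,\hc_2(\bar E)\bigr).
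$$
\item Formula~\eqref{old} holds for every vector bundle on a normal proper surface over an arbitrary field.
\end{enumerate}
\end{Th}

\begin{nt}
Take $X=\mathbb P^1_\Z$ with coordinate $\zeta=x_1/x_0$, and $\bar E=\overline{\oo(1)}\oplus\overline{\oo(1)}$ with the Fubini--Study metrics. Let $e_0$ consist of the section $x_0$ of each summand. Then $h_1=h_2=(1+|\zeta|^2)^{-1}$ and $\theta=0$. The only relevant divisor is $Y=\{x_0=0\}$. For $t_Y=1/\zeta$ we have $m_1=m_2=1$, $h_2^Y=1$ and $Z_X(E)=0$. Since $\int W(H)=\int_0^\infty\log(1+r)(1+r)^{-2}dr=1$, the product of the lifts is $e^{1/2}$. This agrees with the known self-intersection number $1/2$ of $\overline{\oo(1)}$.
\end{nt}

\end{document}
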